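\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage{geometry}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\oI}{\overline{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Absolute embeddings of orthogonal long-root geometries]{A short proof of Pasini's theorem on the absolute embeddings of orthogonal long-root geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
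Let $\Gamma$ be the long-root geometry of type $B_n$ ($n\geq 3$) or $D_n$ ($n\geq 4$) over a field $\FF$. Pasini has recently described the absolutely universal embedding of $\Gamma$. It lives in $K\oplus\cL$, where $\cL$ is the adjoint module and the dual of $K$ is the space of derivations of $\FF$. We give an elementary proof of this theorem which treats all fields at once. No group cohomology and no results on generating ranks are needed. The derivations come from a single identity, obtained by expanding a partially defined bilinear form in two ways.
\end{abstract}

\maketitle

\section{The objects involved}

\subsection{Projective embeddings}

An {\em embedding} of a point-line geometry $\Gamma$ in a vector space $W$ is an injection $\eps$ from the points of $\Gamma$ to the points of $\PG(W)$ which sends lines onto lines and whose image spans $\PG(W)$. An embedding $\eps'$ in $U$ {\em covers} $\eps$ if some semilinear mapping $\pi:U\to W$ sends $\eps'(p)$ onto $\eps(p)$ for every point $p$. If $\pi$ is bijective, the two embeddings are {\em isomorphic}. An embedding is {\em relatively universal} if it is isomorphic to each of its covers, and {\em absolutely universal} (or {\em absolute}) if it covers every embedding of $\Gamma$.

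\subsection{Long-root geometries of orthogonal type}

Let $\FF$ be any field and $I=\{\pm1,\dots,\pm n\}$. Put $\oI=I\cup\{0\}$ in type $B$ and $\oI=I$ in type $D$. The {\em split quadratic space of rank $n$} of the given type is the $\FF$-space $V$ with basis $(e_i)_{i\in\oI}$ and quadratic form
\[q(x)=\sum_{i=1}^n x_ix_{-i}+x_0^2,\qquad x=\sum_{i\in \oI} x_ie_i .\]
In type $D$ we read $x_0$ as $0$. The bilinearization $b$ of $q$ satisfies $b(x,e_{-i})=x_i$ for $i\in I$ and $b(x,e_0)=2x_0$. The symbol $\perp$ refers to $b$. We put $H=\langle e_i\mid i\in I\rangle$, so $H=V$ in type $D$ and $H$ is a hyperplane in type $B$. A non-zero singular vector $x$ has $x_i\neq0$ for some $i\in I$, hence $x^\perp\neq V$.

Assume $n\geq3$ in type $B$ and $n\geq4$ in type $D$. Throughout the paper $\Gamma$ is the long-root geometry $B_{n,2}(\FF)$ or $D_{n,2}(\FF)$. Its points are the totally singular $2$-subspaces of $V$. A line consists of the points $X$ with $\langle v\rangle\subset X\subset P$, for a given totally singular $3$-subspace $P$ and a given non-zero $v\in P$.

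The {\em adjoint module} $\cL$ of $G=\Omega(V)$ is the Weyl module of the highest root, that is, the $\ZZ$-span of a Chevalley basis tensored with $\FF$. The {\em adjoint embedding} sends the point $\langle e_1g,e_2g\rangle$, for $g\in G$, to the $g$-image of the highest root subspace of $\cL$.

\subsection{Derivations}

A {\em derivation} of $\FF$ is an additive mapping $d:\FF\to\FF$ with $d(st)=td(s)+sd(t)$. Derivations act on vectors of $V$ coordinatewise. They form a vector space $\Der(\FF)$, the dual of the space of K\"ahler differentials of $\FF$ over $\ZZ$ (see \cite[\S\S25--26]{M}). We fix a {\em derivation basis}, namely a set $\Omega\subseteq\FF$ whose elements have differentials forming a basis of the latter space. Let $d_\omega(t)$, for $\omega\in\Omega$, be the coordinates of the differential of $t$. For given $t$ only finitely many of them are non-zero. Each $d_\omega$ is a derivation, equal to $1$ at $\omega$ and to $0$ on $\Omega\setminus\{\omega\}$, and
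\begin{equation}\label{der}
d(t)=\sum_{\omega\in\Omega}d(\omega)d_\omega(t)\qquad\text{for all } d\in\Der(\FF),\ t\in\FF .
\end{equation}
The span of the $d_\omega$ is denoted by $\Der_\Omega(\FF)$.

\section{The problem and what is known about it}

The problem is to determine the absolute embedding of $\Gamma$. That there is one follows from a general criterion.

\begin{result}[Kasikova and Shult \cite{KS}]\label{KS}
For every field $\FF$, the geometries $B_{n,2}(\FF)$ with $n\geq3$ and $D_{n,2}(\FF)$ with $n\geq4$ admit an absolutely universal embedding.
\end{result}

This criterion does not say what the embedding is. Smith and V\"olklein \cite{SV}, working in type $A_2$, found that derivations prevent the adjoint embedding from being relatively universal. V\"olklein \cite{V2} proved that, when $\Der(\FF)=0$, it is relatively universal in all types other than $C_n$. Cooperstein \cite{Coop} determined the generating rank of $\Gamma$ over finite prime fields, and Blok and Pasini \cite{BP} bounded it over other fields. The universal cover of the adjoint embedding over an arbitrary field was described by Cardinali, Giuzzi and Pasini \cite{CGP} in type $A_n$ and by Pasini \cite{P} in types $B_n$ and $D_n$. Pasini's result is Theorem \ref{main} below.

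The proof in \cite{P}, the only earlier one we know, is cohomological. It uses \cite{Coop} and \cite{BP} to show that $G$ centralizes the kernel of the universal cover, and then determines $H^1(G,\cL^*)$ explicitly. When $\ch(\FF)\neq2$ this rests on \cite{V1} and \cite{TZ} and on a descent to subfields. When $\ch(\FF)=2$ it rests on \cite{CGP} and on long computations with cocycles. The fields of order $2$ and $3$ need a separate argument.

We determine the linear functionals on the universal cover directly. Such a functional is a function $\phi(v,w)$ which is bilinear and alternating on every totally singular subspace of $V$. After subtracting a functional of $\cL$, we read a derivation off $\phi$ by means of one identity (Lemma \ref{key}). After subtracting the contribution of that derivation too, nothing is left. Relative universality is thus proved from basic facts on quadratic forms. Result \ref{KS} is used only at the end, as in \cite{P}, to pass from relative to absolute universality.

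The statement and the formula for the embedding are Pasini's, and the formula has its model in \cite{CGP}. The functions $\phi$ give a dual version of Ronan's construction of universal covers \cite{R}. Lemma \ref{lin} expresses the known universality of the natural embedding of a quadric (compare Tits \cite[8.6]{T}); we include its short proof. The realization of $\cL$ in the Clifford algebra, which spares us a separate discussion of characteristic $2$, is classical (see Chevalley \cite{C}).

\section{Local forms and embeddings}

\begin{definition}
\em
A pair $(v,w)$ of vectors of $V$, possibly dependent, is {\em singular} if $q(v)=q(w)=b(v,w)=0$. A {\em local form} is a function from the set of singular pairs to an $\FF$-vector space which is bilinear and alternating on every totally singular subspace. It is {\em scalar} if its values lie in $\FF$.
\end{definition}

\begin{lemma}\label{crit}
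Let $\Phi$ be a local form with values in $W$ such that $\eps:\langle v,w\rangle\mapsto\langle\Phi(v,w)\rangle$ is an embedding of $\Gamma$ in $W$. If every scalar local form equals $\nu\circ\Phi$ for some $\nu\in W^*$, then $\eps$ is relatively universal.
\end{lemma}
\noindent{\em Proof.} Let $\eps'$ cover $\eps$ via $\pi:U\to W$. Twisting the scalars of $U$, we may assume that $\pi$ is linear. For a point or line $X$ of $\Gamma$, let $U_X$ be the subspace of $U$ underlying $\eps'(X)$. Then $\pi$ maps $U_X$ bijectively onto the subspace underlying $\eps(X)$.

For an independent singular pair $(v,w)$ let $\Phi'(v,w)$ be the preimage of $\Phi(v,w)$ in $U_{\langle v,w\rangle}$. For a dependent one put $\Phi'(v,w)=0$. Then $\pi\circ\Phi'=\Phi$ and $\Phi'(w,v)=-\Phi'(v,w)$. Let $P$ be a totally singular $3$-subspace and $0\neq v\in P$, and let $X$ be the line they define. The mapping $\Phi'(v,\cdot)$ sends $P$ into $U_X$, where $\pi$ is injective, so it is linear on $P$. Any three vectors of a totally singular subspace lie in such a $P$. Hence $\Phi'$ is a local form.

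For every $\lambda\in U^*$ the hypothesis now gives $\nu\in W^*$ with $\lambda\circ\Phi'=\nu\circ\pi\circ\Phi'$. The values of $\Phi'$ span $U$, so $\lambda=\nu\circ\pi$. Thus every functional of $U$ vanishes on $\ker(\pi)$, and the surjection $\pi$ is bijective. \hfill$\Box$

\begin{lemma}\label{lin}
In a split quadratic space of rank at least $2$, let $f$ be an $\FF$-valued function on the singular vectors which is linear on every totally singular $2$-subspace. Then $f$ extends uniquely to a linear functional.
\end{lemma}
\noindent{\em Proof.} Uniqueness holds because the singular vectors span the space. Subtracting a linear functional, we may assume that $f(e_i)=0$ for all $i\in I$.

Let $x$ be singular with $x_i\neq0$, $i\in I$. For $j\in I\setminus\{\pm i\}$, the vector $y=x_ie_j-x_{-j}e_{-i}$ is singular and orthogonal to $x$, and $f(y)=0$. By adding a multiple of $y$ to $x$ we can make $x_j$ zero. This keeps $x$ singular and changes neither $f(x)$ nor any coordinate other than $x_j$ and $x_{-i}$. Doing so for each $j$ in turn, we get
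\[f(x)=f(x_ie_i+x_0e_0-x_0^2x_i^{-1}e_{-i}).\]
In particular $f(x)=0$ if $x_0=0$, which settles type $D$.

In type $B$ put $g_i(s)=f(se_i+e_0-s^{-1}e_{-i})$ for $s\neq0$. For $j\in I\setminus\{\pm i\}$ and $s,t\neq0$, apply the formula above to $x=se_i+te_j+e_0-s^{-1}e_{-i}$, once with $i$ and once with $j$. We obtain $g_i(s)=g_j(t)$. As the rank is at least $2$, all the $g_i$ are equal to one constant $c$. So $f(x)=c$ when $x_0=1$, and $f(x)=cx_0$ in general. \hfill$\Box$

\begin{corollary}\label{perp}
If $\phi$ is a scalar local form and $v$ is singular, then $\phi(v,\cdot)$ extends uniquely to a linear functional on $v^\perp$.
\end{corollary}
\noindent{\em Proof.} We may assume $v\neq0$. We have $\phi(v,w+tv)=\phi(v,w)$, and by Witt's theorem $v^\perp/\langle v\rangle$ is split of rank $n-1\geq2$. Apply Lemma \ref{lin} to this space. \hfill$\Box$

\medskip
The extension is still written $\phi(v,\cdot)$. In the same way $\phi(\cdot,w)=-\phi(w,\cdot)$ is linear on $w^\perp$.

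\section{The absolute embedding of $B_{n,2}(\FF)$ and $D_{n,2}(\FF)$}

Call $(i,j)$ {\em admissible} if $i,j\in I$ and $j\neq\pm i$. For such a pair and $t\in\FF$, the vectors
\[a_{ij}(t):=e_i+te_j,\qquad a^*_{ij}(t):=e_{-j}-te_{-i}=a_{-j,-i}(-t)\]
form a singular pair. Let $\eta_1,\dots,\eta_n$ be the standard basis of $\ZZ^n$ and $\eta_{-i}=-\eta_i$. The vectors $\eta_i-\eta_j$ with $(i,j)$ admissible form the root system $D_n$. Its simple roots correspond to the pairs in
\[S:=\{(1,2),(2,3),\dots,(n-1,n),(n-1,-n)\}.\]
We use this system in type $B$ as well, where it is the system of long roots.

\subsection{The adjoint embedding}

Let $C$ be the Clifford algebra of $q$. It is generated by $V$, subject to $x^2=q(x)$, whence $xy+yx=b(x,y)$. The ordered products of distinct vectors $e_i$ form a basis of $C$. For $i\in I$ put $z_i=e_ie_{-i}$, so that $z_i+z_{-i}=1$. The adjoint module $\cL$ is the subspace of $C$ with basis
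\begin{equation}\label{basis}
e_ie_j\quad(i,j\in\oI,\ i<j,\ j\neq-i),\qquad\qquad z_i-z_j\quad((i,j)\in S),
\end{equation}
and the adjoint embedding is $\langle v,w\rangle\mapsto\langle vw\rangle$. This standard identification is recalled in Appendix \ref{app}.

Since $z_{-i}-z_{-j}=z_j-z_i$, every difference $z_i-z_j$ is an integral combination of those in (\ref{basis}). Modulo the span of the products $e_ie_j$ listed in (\ref{basis}) we have
\[vw\equiv\sum_{i\in I}v_iw_{-i}z_i+v_0w_0(z_1+z_{-1}).\]
The coefficients on the right add up to $b(v,w)$, so $vw\in\cL$ whenever $v\perp w$. Hence $(v,w)\mapsto vw$ is a local form with values in $\cL$. The same formula gives $a_{ij}(1)a^*_{ij}(1)\equiv z_j-z_i$. Therefore another basis of $\cL$ is
\begin{equation}\label{basis2}
e_ie_j\quad(i,j\in\oI,\ i<j,\ j\neq-i),\qquad\qquad a_{ij}(1)a^*_{ij}(1)\quad((i,j)\in S).
\end{equation}
We also note that, for $x,v,w\in V$,
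\begin{equation}\label{comm}
x(vw)-(vw)x=b(x,v)w-b(x,w)v .
\end{equation}

\subsection{The local forms defined by derivations}

For $d\in\Der(\FF)$ and a singular pair $(v,w)$ put $\theta_d(v,w):=b(d(v),w)$. This is linear in $w$, and
\[\theta_d(v,v)=d(q(v))=0,\qquad \theta_d(v,w)+\theta_d(w,v)=d(b(v,w))=0.\]
So $\theta_d$ is a scalar local form. It satisfies
\begin{equation}\label{theta}
\theta_d(e_i,\cdot)=0\quad(i\in I),\qquad\theta_d(a_{ij}(t),a^*_{ij}(t))=d(t).
\end{equation}
We define a local form with values in $\Der_\Omega(\FF)\oplus\cL$ by
\begin{equation}\label{Phi}
\Phi(v,w):=\Big(\sum_{\omega\in\Omega}b(d_\omega(v),w)\,d_\omega\Big)\oplus vw .
\end{equation}

\begin{proposition}\label{emb}
The mapping $\heps:\langle v,w\rangle\mapsto\langle\Phi(v,w)\rangle$ is an embedding of $\Gamma$ in $\Der_\Omega(\FF)\oplus\cL$.
\end{proposition}
\noindent{\em Proof.} Let $\langle v,w\rangle$ be a point of $\Gamma$. A change of its basis multiplies $\Phi(v,w)$ by the determinant. The functionals $b(\cdot,v)$ and $b(\cdot,w)$ are independent, so the expression (\ref{comm}) ranges over $\langle v,w\rangle$ as $x$ ranges over $V$. Thus $vw$ is non-zero and determines $\langle v,w\rangle$. Hence $\heps$ is well defined and injective. It maps lines onto lines because $\Phi$ is a local form.

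Let $W$ be the span of the values of $\Phi$. If the coordinates of $v$ lie in $\{0,\pm1\}$, then $\Phi(v,w)=0\oplus vw$. So for every admissible $(i,j)$ the space $W$ contains $e_ie_j$ and $a_{ij}(1)a^*_{ij}(1)$, and in type $B$ also $e_i(e_0+e_j-e_{-j})$. By (\ref{basis2}) it contains $\cL$. By (\ref{theta}), the first component of $\Phi(a_{12}(\omega),a^*_{12}(\omega))$ is $d_\omega$. Hence $W=\Der_\Omega(\FF)\oplus\cL$. \hfill$\Box$

\medskip
The next theorem will be proved in Section \ref{proof}.

\begin{theorem}\label{forms}
For every scalar local form $\phi$ there exist $d\in\Der(\FF)$ and $\mu\in\cL^*$ such that $\phi(v,w)=\theta_d(v,w)+\mu(vw)$ for all singular pairs $(v,w)$.
\end{theorem}

\subsection{The main theorem}

\begin{theorem}[Pasini \cite{P}]\label{main}
Let $\FF$ be any field and let $\Gamma$ be $B_{n,2}(\FF)$ with $n\geq3$ or $D_{n,2}(\FF)$ with $n\geq4$. The absolute embedding of $\Gamma$ is the embedding $\heps$ in $\Der_\Omega(\FF)\oplus\cL$ which sends $\langle v,w\rangle$ to the point represented by {\rm(\ref{Phi})}.
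\end{theorem}
\noindent{\em Proof.} Let $\phi$ be a scalar local form, with $d$ and $\mu$ as in Theorem \ref{forms}. Let $\nu$ be the functional of $\Der_\Omega(\FF)\oplus\cL$ which equals $\mu$ on $\cL$ and sends $d_\omega$ to $d(\omega)$. By (\ref{der}) we have $\phi=\nu\circ\Phi$. So $\heps$ is relatively universal, by Lemma \ref{crit} and Proposition \ref{emb}. The absolute embedding exists by Result \ref{KS}. It covers $\heps$, hence it is isomorphic to $\heps$. \hfill$\Box$

\medskip
In the matrix notation of \cite{P}, the vector (\ref{Phi}) reads $\sum_{\omega}d_\omega(v)Jw^t\,d_\omega\oplus e(v,w)$; see Appendix \ref{app}. The projection along $\Der_\Omega(\FF)$ carries $\heps$ to the adjoint embedding, so we also obtain the following.

\begin{corollary}
The absolute embedding of $\Gamma$ has dimension $|\Omega|+\dim(\cL)$. The adjoint embedding is absolute if and only if $\Der(\FF)=0$, that is, if and only if $\FF$ is algebraic over $\mathbb{Q}$ or perfect of positive characteristic.
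\end{corollary}

\section{Proof of Theorem \ref{forms}}\label{proof}

Let $\phi$ be a scalar local form, extended as in Corollary \ref{perp}. For admissible $(i,j)$ put
\[\delta_{ij}(t):=\phi(a_{ij}(t),a^*_{ij}(t)).\]

\subsection{Subtracting a functional of $\cL$}

As (\ref{basis2}) is a basis, there is $\mu\in\cL^*$ such that
\[\mu(e_ie_j)=\phi(e_i,e_j)\quad(i\in I,\ j\in\oI\setminus\{\pm i\}),\qquad \mu(a_{ij}(1)a^*_{ij}(1))=\delta_{ij}(1)\quad((i,j)\in S).\]
The conditions of the first group are consistent, since both sides change sign when $i,j\in I$ are interchanged. We replace $\phi(v,w)$ with $\phi(v,w)-\mu(vw)$. The space $e_i^\perp$ is spanned by the $e_j$ with $j\neq-i$, so we now have
\begin{align}
&\phi(e_i,\cdot)=0\ \text{ on } e_i^\perp\quad\text{for all } i\in I,\label{N1}\\
&\delta_{ij}(1)=0\quad\text{for all }(i,j)\in S.\label{N2}
\end{align}

\subsection{Finding the derivation}

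\begin{lemma}\label{key}
If $i,j,k\in I$ have distinct absolute values, then for all $r,s,t\in\FF$
\begin{equation}\label{id}
\delta_{ik}(r+st)=\delta_{ik}(r)+t\,\delta_{ij}(s)+s\,\delta_{jk}(t).
\end{equation}
\end{lemma}
\noindent{\em Proof.} Consider the singular pair
\begin{align*}
v&=e_i+se_j+(r+st)e_k=a_{ik}(r)+s\,a_{jk}(t),\\
w&=e_{-k}-te_{-j}-re_{-i}=a^*_{ik}(r+st)-t\,a^*_{ij}(s).
\end{align*}
The vectors $a_{ik}(r)$ and $a_{jk}(t)$ lie in $w^\perp$, while $a^*_{ik}(r+st)$ and $a^*_{ij}(s)$ lie in $v^\perp$. By Corollary \ref{perp} we can expand $\phi(v,w)$ in either argument. By the same corollary and (\ref{N1}), a multiple of $e_l$, $l\in I$, may be dropped from one member of a singular pair whenever $e_l$ is orthogonal to the other member. Thus
\begin{align*}
\phi(v,w)&=\phi(a_{ik}(r),w)+s\,\phi(a_{jk}(t),w)=\delta_{ik}(r)+s\,\delta_{jk}(t),\\
\phi(v,w)&=\phi(v,a^*_{ik}(r+st))-t\,\phi(v,a^*_{ij}(s))=\delta_{ik}(r+st)-t\,\delta_{ij}(s).
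\end{align*}
In the first line we have dropped from $w$ the term in $e_{-j}$ and the term in $e_{-i}$ respectively. In the second we have dropped from $v$ the term in $e_j$ and the term in $e_k$ respectively. Comparing the two lines gives (\ref{id}). \hfill$\Box$

\begin{lemma}\label{one}
All the functions $\delta_{ij}$ are equal to one derivation $d$ of $\FF$.
\end{lemma}
\noindent{\em Proof.} By (\ref{N1}) we have $\delta_{ik}(0)=0$. So (\ref{id}) with $r=0$ gives
\begin{equation}\label{leib}
\delta_{ik}(st)=t\,\delta_{ij}(s)+s\,\delta_{jk}(t).
\end{equation}
As $n\geq3$, a suitable $j$ exists for every admissible $(i,k)$. By (\ref{id}) and (\ref{leib}), each $\delta_{ik}$ is additive.

The definition of $\delta_{ij}$ gives $\delta_{ji}(1)=-\delta_{ij}(1)$ and $\delta_{-j,-i}(1)=-\delta_{ij}(-1)$. The latter equals $\delta_{ij}(1)$ by additivity. Hence $c(\eta_i-\eta_j):=\delta_{ij}(1)$ is a well defined odd function on the root system $D_n$. Two roots $\alpha,\beta$ whose sum is a root can be written as $\eta_i-\eta_j$ and $\eta_j-\eta_k$ with $|i|,|j|,|k|$ distinct. So (\ref{leib}) with $s=t=1$ says that $c(\alpha+\beta)=c(\alpha)+c(\beta)$. By (\ref{N2}), $c$ vanishes on the simple roots. By induction on the height, $c=0$.

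Now (\ref{leib}) with $t=1$ gives $\delta_{ik}=\delta_{ij}$, and with $s=1$ it gives $\delta_{ik}=\delta_{jk}$. So either index can be replaced by any index with a third absolute value. Two such replacements change the sign of an index. Hence $\delta_{ij}$ does not depend on $j$ for fixed $i$, nor on $i$ for fixed $j$. Since $n\geq3$, any two first indices have a common admissible second index. Thus all the $\delta_{ij}$ are equal to one additive function $d$, and (\ref{leib}) is the Leibniz rule for $d$. \hfill$\Box$

\subsection{End of the proof}

We replace $\phi$ with $\phi-\theta_d$. By (\ref{theta}) and Lemma \ref{one}, condition (\ref{N1}) still holds and all the $\delta_{ij}$ are now zero. It remains to prove that $\phi=0$.

\subsubsection{Pairs contained in $H$}

Let $v\in H$ be singular and non-zero. After rescaling, $v_i=1$ for some $i\in I$. The $2n-1$ vectors
\begin{equation}\label{tangent}
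v,\qquad a^*_{ik}(v_k)=e_{-k}-v_ke_{-i}\quad(k\in I\setminus\{\pm i\})
\end{equation}
are independent and orthogonal to $v$, so they form a basis of $v^\perp\cap H$.

Suppose first that $v=a_{ij}(t)$. Then (\ref{tangent}) consists of $v$, $a^*_{ij}(t)$ and some of the vectors $e_{-k}$. By (\ref{N1}) and $\delta_{ij}=0$, the functional $\phi(v,\cdot)$ vanishes on all of them, hence on $v^\perp\cap H$.

Now let $v$ be arbitrary. Each $a^*_{ik}(v_k)=a_{-k,-i}(-v_k)$ is a vector of the kind just treated, so $\phi(v,a^*_{ik}(v_k))=-\phi(a^*_{ik}(v_k),v)=0$. Again $\phi(v,\cdot)$ vanishes on $v^\perp\cap H$. In type $D$ this finishes the proof.

\subsubsection{The remaining pairs in type $B$}

For singular $v\in H$ we have $e_0\in v^\perp$. Put $f(v):=\phi(v,e_0)$. By the previous step,
\begin{equation}\label{last}
\phi(v,w)=w_0f(v)\qquad\text{for all } w\in v^\perp .
\end{equation}
Let $X$ be a totally singular $2$-subspace of $H$. Since $n\geq3$, the space $X^\perp\cap H$ contains a hyperbolic pair, hence a vector $x$ with $q(x)=-1$. Then $u=e_0+x$ is singular and orthogonal to $X$. By (\ref{last}), $f$ agrees with $\phi(\cdot,u)$ on $X$, so it is linear on $X$. By Lemma \ref{lin}, $f$ extends to a linear functional on $H$. This functional vanishes on every $e_i$ by (\ref{N1}), so $f=0$.

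Thus $\phi(v,\cdot)=0$ for every singular $v\in H$. Every point of $\Gamma$ contains a non-zero vector of the hyperplane $H$, so $\phi=0$. Theorem \ref{forms} is proved. \hfill$\Box$

\appendix

\section{The adjoint module in the Clifford algebra}\label{app}

We recall why (\ref{basis}) spans the adjoint module, and compare our notation with that of \cite{P}.

Let first $\FF=\mathbb{C}$. The span of (\ref{basis}) is the span of the commutators $[x,y]$ with $x,y\in V$. The natural representation $\rho$, where $\rho(a)$ maps $x\in V$ to $xa-ax$, identifies it with $\mathfrak{o}(V)$. The differences $z_i-z_j$ span a Cartan subalgebra, and $e_ie_j$ is a root vector for $\eta_i+\eta_j$, where $\eta_0=0$. For admissible $(i,j)$, the brackets
\[[e_ie_j,\,e_{-j}e_{-i}]=z_i-z_{-j},\qquad [e_ie_0,\,e_0e_{-i}]=z_i-z_{-i}\]
are the coroots. The anti-automorphism of $C$ defined by $e_i\mapsto e_{-i}$ fixes each $z_i$ and exchanges $e_ie_j$ with $e_{-j}e_{-i}$. Hence the products $e_ie_j$ in (\ref{basis}) are the root vectors of a Chevalley basis \cite[25.2]{H}. The differences in (\ref{basis}) form a basis of the coroot lattice. So (\ref{basis}) is a $\ZZ$-basis of the Chevalley lattice, and over any field it spans a copy of $\cL$.

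The root element $\exp(t\,\mathrm{ad}(e_ie_j))$ is conjugation by $1+te_ie_j$, which induces the corresponding root element of $G$ on $V$. Thus $G$ acts on $\cL$ through its natural action on $C$, and $g\in G$ sends the highest root vector $e_1e_2$ to $(e_1g)(e_2g)$. The adjoint embedding is therefore $\langle v,w\rangle\mapsto\langle vw\rangle$.

Finally, write vectors as rows and let $J$ be the Gram matrix of $b$. Then $b(d_\omega(v),w)=d_\omega(v)Jw^t$, and (\ref{comm}) says that $\rho(vw)=J(v^tw-w^tv)$. In \cite{P}, the mapping $\rho$ is treated as an identification when $\ch(\FF)\neq2$ and is called $\pi_0$ when $\ch(\FF)=2$. In both cases $e(v,w)$ is defined there as the representative of the adjoint image of $\langle v,w\rangle$ which $\rho$ sends to $J(v^tw-w^tv)$. Hence $e(v,w)=vw$.

\end{document}
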